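\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\plap}{(-\Delta)^s_p}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Monotonicity and a Liouville theorem for the fractional p-Laplacian in a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative weak solutions of the Lane--Emden problem
$$ \plap u = u^q \ \mbox{ in } \R^n_+, \qquad u=0 \ \mbox{ in } \R^n\setminus\R^n_+ .$$
For all $0<s<1$, $1<p<\infty$ and $q>p-1$, we show that no positive solution is monotone in $x_n$. By the method of moving planes, every solution bounded on slabs is monotone if $sp>p-2$, in particular if $p\le2$. For $sp\le p-2$ the same is true when $\partial_nu$ is uniformly continuous on interior slabs. All these solutions therefore vanish, with no upper restriction on the exponent or the dimension. As an application, we obtain a priori bounds for subcritical problems in bounded domains.
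\end{abstract}

\section{Introduction}

The subject of this paper is the Dirichlet problem
\be
\left\{\begin{array}{ll}
\plap u(x)=u^q(x), & x\in\Omega,\\
u(x)=0, & x\notin\Omega,
\end{array}\right.
\label{P}
\ee
chiefly for $\Omega=\R^n_+=\{x=(x',x_n)\mid x_n>0\}$. Throughout, $0<s<1$, $1<p<\infty$, $q>p-1$, and
$$\plap u(x)=PV\int_{\R^n}G(u(x)-u(y))K(x-y)\,dy,$$
where $G(t)=|t|^{p-2}t$ and $K(z)=|z|^{-n-sp}$. We omit the normalizing constant, which can be absorbed by multiplying $u$ by a number.

Write $u_{xy}=u(x)-u(y)$. A function $u\in W^{s,p}_{loc}(\Omega)$ with
$$\int_{\R^n}\frac{|u(x)|^{p-1}}{(1+|x|)^{n+sp}}\,dx<\infty$$
is a weak solution of $\plap u=f$ in $\Omega$ if
$$ \mathcal E(u,\varphi):=\frac12\iint G(u_{xy})\,\varphi_{xy}\,K(x-y)\,dx\,dy=\int f\varphi\,dx$$
for every $\varphi\in W^{s,p}(\R^n)$ with compact support in $\Omega$. A {\em solution of (\ref{P})} will mean a nonnegative weak solution that is continuous on $\R^n$. It is either zero or positive in $\Omega$, by Lemma \ref{mean} below. We call it {\em monotone} if it is nondecreasing in $x_n$, and {\em bounded on slabs} if it is bounded on each set $\{x_n\le\lambda\}$.

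The blow-up method of Gidas and Spruck \cite{GS} reduces a priori estimates to two Liouville theorems, one in $\R^n$ and one in $\R^n_+$. For the Laplacian, they proved the half space theorem up to the Sobolev exponent. Dancer \cite{Da} showed that bounded solutions are monotone (see also \cite{BCN}), and the range of $q$ was enlarged in \cite{Da} and \cite{Fa}. All exponents were reached by Chen, Lin and Zou \cite{CLZ} for bounded solutions, and by Dupaigne, Sirakov and Souplet \cite{DSS} for monotone ones. For the fractional Laplacian we refer to \cite{CFY} \cite{FW} \cite{QX}, and for the local p-Laplacian to \cite{FMS} \cite{Zo}. In these five papers, $q$ is restricted when the dimension is large.

For the fractional p-Laplacian, the subcritical Liouville theorem in $\R^n$ has just been proved by Wang and Xie \cite{WX}. In the half space with $p\ne2$, we know of no theorem that covers even the subcritical range. The sliding method of \cite{WC} requires a nonlinearity that is nonincreasing near the extreme values of the solution. There is no Kelvin transform or Green's function for $p\neq 2$, and the regularity theory does not allow one to differentiate the equation twice, as is done in \cite{CLZ} \cite{DSS}.

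We start from the direct method of Chen and Li \cite{CL}. They fold the integral defining $\plap$ across a plane, so that the monotonicity of $G$ alone gives a sign at a contact point. They then replace Hopf's lemma by the observation that distant points contribute a gain of first order in the distance to the plane. Their method has been extended to weak solutions for $p\le2$ in \cite{XY}, and to $C^1$ solutions for $p>2$ in \cite{BRS}. We use this idea twice. The first use is in an unbounded slab, where no contact point need exist.

\begin{mthm}\label{mono} (Monotonicity)

Let $u$ be a solution of (\ref{P}) in $\R^n_+$ that is bounded on slabs. Assume one of the following:

(i) $sp>p-2$;

(ii) $\partial_nu$ exists and is uniformly continuous on $\{a\le x_n\le b\}$ whenever $0<a<b$.

Then $u$ is monotone.
\end{mthm}

The next two results hold for all $s$ and $p$, and they require no growth condition. Set
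$$\beta=\frac{sp}{q-p+1},$$
so that $u\mapsto r^\beta u(r\,\cdot)$ preserves the equation. A {\em Lipschitz epigraph} is a domain $\{x_n>g(x')\}$ with $g$ globally Lipschitz.

\begin{mthm}\label{harn} (A Harnack Inequality at the Natural Scale)

Let $u$ be a positive monotone solution of (\ref{P}) in a Lipschitz epigraph $\Omega$, and let
$$\ell(x)=\min\{u(x)^{-1/\beta},\dist(x,\partial\Omega)\}.$$
There are $\epsilon_o,C>0$, depending only on $n,s,p,q$, such that for $x\in\Omega$ and $|y-x|\le\epsilon_o\ell(x)$,
$$\frac{u(x)}C\le u(y)\le Cu(x),\qquad |u(y)-u(x)|\le Cu(x)\left(\frac{|y-x|}{\ell(x)}\right)^s.$$
\end{mthm}

In the second use, we compare $u(x)$ with the minimum of $u(\cdot+Te_n)$ over a ball about $x$ of variable radius. At a contact point the two right hand sides cancel. The cost of varying the radius is of first order in the radius. We show that the nonlocal gain is of the same order, with a larger coefficient.

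\begin{mthm}\label{univ} (A Universal Bound)

Every monotone solution of (\ref{P}) in a Lipschitz epigraph $\Omega$ satisfies
$$u(x)\le C\dist(x,\partial\Omega)^{-\beta},\quad x\in\Omega,$$
where $C$ depends only on $n,s,p,q$ and the Lipschitz constant. Consequently $u\equiv0$.
\end{mthm}

Theorems \ref{mono} and \ref{univ} together give our main result.

\begin{mthm}\label{main} (The Liouville Theorem)

Let $n\ge1$, $0<s<1$, $1<p<\infty$ and $q>p-1$. Let $u$ be a solution of (\ref{P}) in $\R^n_+$. If $u$ is monotone, or if $u$ is bounded on slabs and (i) or (ii) holds, then $u\equiv0$.
\end{mthm}

Finally we combine this with \cite{WX}. Let $p_s^*=np/(n-sp)$ if $sp<n$, and $p^*_s=\infty$ otherwise.

\begin{mthm}\label{sub}
Assume $n\ge2$, $sp>p-2$ and $p-1<q<p_s^*-1$.

(a) Problem (\ref{P}) in $\R^n_+$ has no solution other than zero.

(b) Let $D$ be a bounded $C^{1,1}$ domain. Let $f\in C(\overline D\times[0,\infty))$ satisfy $f(x,t)/t^q\to1$ as $t\to\infty$, uniformly in $x$. Then the nonnegative weak solutions $u\in C(\R^n)$ of $\plap u=f(x,u)$ in $D$ that vanish outside $D$ are uniformly bounded.
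\end{mthm}

\begin{rem}
The statements include $p=2$, but our concern is $p\ne2$. Condition (i) is automatic for $p\le2$. When $sp\le p-2$, we have not been able to remove condition (ii). These conditions are used only in Theorem \ref{bdry}.
\end{rem}

Several other ideas are borrowed. That monotonicity implies one-sided minimality is due to Alberti, Ambrosio and Cabr\'e \cite{AAC}; see \cite{CEF} for the fractional Laplacian. Theorem \ref{harn} is in the spirit of the $\epsilon$-regularity theory for stable solutions \cite{Wa}. Extrema over balls of variable radius, and the rotation used to differentiate them, come from Caffarelli \cite{Ca}. Related gradient estimates are in \cite{Ko} \cite{CC}, and doubling of variables for $\plap$ is used in \cite{BT}.

Section 2 collects preliminary estimates. Theorems \ref{mono}, \ref{harn} and \ref{univ} are proved in Sections 3, 4 and 5, and Theorem \ref{sub} in Section 6. Two standard lemmas are proved in the Appendix.

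\section{Preliminary Estimates}

Integrating the kernel in the extra variables shows that a solution in $\Omega$ is also a solution in $\R^k\times\Omega$, after multiplication by a constant. In proving Theorems \ref{mono}--\ref{main} we may therefore assume that $n\ge2$ and $n>sp$.

Fix an exponent $\alpha$ with $s<\alpha<\min\{1,sp/(p-1)\}$ and an even integer $\gamma>\max\{2,sp/(p-1)\}$. Put
$$\mathcal T(u;x,r)=\left(r^{sp}\int_{\R^n}\frac{|u(y)|^{p-1}}{(r+|y-x|)^{n+sp}}\,dy\right)^{1/(p-1)}.$$
This quantity controls both the $L^{p-1}$ mean of $u$ on $B_r(x)$ and its usual tail. We need three known facts about continuous weak solutions of $\plap u=f$ with $f$ locally bounded.
\medskip

{\bf (R1)} (\cite{BLS} for $p\ge2$, \cite{GL} for $p<2$.) If the equation holds in $B_{2r}(x)$, then
$$r^\alpha[u]_{C^\alpha(B_r(x))}\le C\Big(\sup_{B_{2r}(x)}|u|+\mathcal T(u;x,r)+\big(r^{sp}\sup_{B_{2r}(x)}|f|\big)^{1/(p-1)}\Big).$$

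{\bf (R2)} (The Wolff potential bound, \cite{KLL1} \cite{KLL2}; see also \cite{KMS}.) If $sp<n$, $u\ge0$ in $\R^n$, and the equation holds in $B_{8r}(x)$ with $f\ge0$, then
$$u(x)\le C\,\mathcal T(u;x,r)+C\int_0^{4r}\Big(t^{sp-n}\int_{B_t(x)}f\Big)^{1/(p-1)}\frac{dt}t.$$

{\bf (R3)} Suppose that $0\le u\le M$ in $\R^n$ and that $u$ vanishes outside an open set $D$ with an exterior tangent ball of radius $2$ at $x^o\in\partial D$. If the equation holds in $D\cap B_1(x^o)$ with $f\le M^{p-1}$, then
$$u(x)\le CM|x-x^o|^s.$$
This follows by comparison with a multiple of the barrier $b$ of \cite[Section 4]{IMS}. That function is comparable to $(|x|-1)_+^s$ in $\R^n$, and $\plap b\ge c>0$ weakly in $B_r(e_n)\setminus\overline{B_1}$ for some $r>0$.
\medskip

The following lemmas are essentially known; see \cite{DKP} \cite{WX} for the first and \cite{KKL} \cite{BM} for the second.

\begin{lem}\label{mean}
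If $u$ is a solution of (\ref{P}) and $B_{4r}(x)\subset\Omega$, then
$$\mathcal T(u;x,r)\le C\inf_{B_r(x)}u\quad\mbox{ and }\quad\inf_{B_r(x)}u\le Cr^{-\beta}.$$
\end{lem}

\begin{lem}\label{visc}
Let $u$ be a continuous weak solution of $\plap u=f$ near $x$, with $f$ continuous. Suppose that $u\le\phi$ near $x$, with equality at $x$. Assume either that $\phi\in C^2$ and $\nabla\phi(x)\ne0$, or that $\phi(z)=u(x)+C|z-x|^\gamma$. Then
$$\limsup_{r\to0}\int_{|z-x|>r}G(u(x)-u(z))K(x-z)\,dz\le f(x).$$
\end{lem}

Applied to $-u$, Lemma \ref{visc} gives the reverse inequality at a point of contact from below.

\section{A Maximum Principle, a Boundary Estimate, and Monotonicity}

In this section $u$ is a solution in $\R^n_+$ that is bounded on slabs, and constants may depend on $u$.

By Lemma \ref{mean}, $\mathcal T(u;x,1)$ is bounded on each slab. Take $M\ge\sup_{x_n\le2}u$. Replacing $u$ by $\min\{u,M\}$ changes the right hand side in $\{0<x_n<1\}$ by a bounded function, so (R3) gives $u\le Cx_n^s$ there. By (R1), $u$ is uniformly $C^\alpha$ on $\{a\le x_n\le b\}$ whenever $0<a<b$. In particular, $u$ is uniformly continuous on every slab.

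For $\lambda\ge0$, let
$$\Sigma_\lambda=\{x_n<\lambda\},\quad S_\lambda=\{0<x_n<\lambda\},\quad x^\lambda=(x',2\lambda-x_n),$$
$$u_\lambda(x)=u(x^\lambda),\quad w_\lambda=u_\lambda-u,\quad m(\lambda)=-\inf_{\Sigma_\lambda}w_\lambda .$$
Since $w_\lambda\ge0$ for $x_n\le0$ and $w_\lambda=0$ for $x_n=\lambda$, the function $m$ is finite, nonnegative and continuous, and $m(0)=0$. When $m(\lambda)>0$, set
$$D_\lambda=\{x\in\Sigma_\lambda\mid w_\lambda(x)<-m(\lambda)/2\}.$$
This set lies in $S_\lambda$, at positive distance from $\partial S_\lambda$.

For $x\in D_\lambda$, write $h=u(x)$ and $h'=u_\lambda(x)$, so that $h'<h$. Following \cite{CL}, define
\begin{align*}
I_1(x)&=\int_{y_n<0}\big[G(h)-G(h'-u_\lambda(y))\big]\big[K(x-y)-K(x-y^\lambda)\big]\,dy,\\
I_2(x)&=\int_{\Sigma_\lambda}\big[G(h-u(y))-G(h'-u(y))\big]K(x-y^\lambda)\,dy\\
&\quad+\int_{\Sigma_\lambda}\big[G(h-u_\lambda(y))-G(h'-u_\lambda(y))\big]K(x-y^\lambda)\,dy .
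\end{align*}
Every bracket here is nonnegative.

\begin{thm}\label{mp} (A Maximum Principle in a Slab)

If $m(\lambda)>0$, then the inequality
\be
I_1+I_2\ge2(u^q-u_\lambda^q)
\label{gain}
\ee
fails at some point of $D_\lambda$.
\end{thm}

{\bf Proof.} Suppose that (\ref{gain}) holds throughout $D_\lambda$. Write $m=m(\lambda)$ and $z=-w_\lambda$. For $L\ge1$ and $m/2\le k\le m$, let
$$\psi(x)=m\min\{1,(|x|/L-1)_+\},\qquad\varphi=(z-\psi-k)_+\mathbf 1_{\Sigma_\lambda}.$$
Then $\varphi$ has compact support in $S_\lambda$, and $\{\varphi>0\}\subset D_\lambda\cap B_{2L}$. Put $\Gamma(x,y)=G(u_{xy})-G((u_\lambda)_{xy})$. We test the equations for $u$ and $u_\lambda$ with $\varphi$, subtract, and reflect the integrals over $\Sigma_\lambda^c$. This gives
\be
\int(u^q-u_\lambda^q)\varphi=\frac12\iint_{S_\lambda\times S_\lambda}\Gamma\,\varphi_{xy}\big[K(x-y)-K(x-y^\lambda)\big]+\int(I_1+I_2)\varphi .
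\label{fold}
\ee

If $\Gamma\varphi_{xy}<0$, then $z_{xy}$ and $z_{xy}-\psi_{xy}$ have opposite signs, so both $|z_{xy}|$ and $|\varphi_{xy}|$ are at most $|\psi_{xy}|$. Hence
$$\Gamma\varphi_{xy}\ge\left\{\begin{array}{ll}-C|\psi_{xy}|^p,& p\le2,\\ -C|\psi_{xy}|^p-C|u_{xy}|^{p-2}|\psi_{xy}|^2,& p>2.\end{array}\right.$$
For $x\in D_\lambda$ we have $\int|\psi_{xy}|^pK\,dy\le CL^{-sp}$. Also $\int_{S_\lambda}|u_{xy}|^pK\,dy\le C$, because $\alpha>s$. By H\"older's inequality, the double integral in (\ref{fold}) is at least $-CL^{-s}|\{\varphi>0\}|$.

On $D_\lambda$ we have $u^q-u_\lambda^q\ge c>0$. Thus (\ref{gain}) and (\ref{fold}) show that the Lipschitz function $J(k)=\int\varphi$ satisfies
$$J(k)\le CL^{-s}|\{\varphi>0\}|=-CL^{-s}J'(k)\quad\mbox{for almost every }k.$$
Therefore
$$\int_{B_L\cap\Sigma_\lambda}(z-3m/4)_+\le J(3m/4)\le J(m/2)e^{-cL^s}\le CL^ne^{-cL^s}.$$
Letting $L\to\infty$ gives $z\le3m/4$ in $\Sigma_\lambda$, which contradicts the definition of $m$. \hfill$\Box$

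\begin{thm}\label{bdry} (A Boundary Estimate)

Assume (i) or (ii), and suppose that $m=0$ on $[0,\lambda_o]$ for some $\lambda_o\ge0$. If $\lambda>\lambda_o$ is close enough to $\lambda_o$ and $m(\lambda)>0$, then (\ref{gain}) holds throughout $D_\lambda$.
\end{thm}

{\bf Proof.} Let $\lambda\le\lambda_o+1$ and $x\in D_\lambda$; the constants below are independent of both. Write $m=m(\lambda)$ and $\delta=\lambda-x_n$. Then $m/2<h-h'\le m$, and $m\to0$ as $\lambda\searrow\lambda_o$.

Keeping only the region $y_n<0$, where $u=0$, we find
$$I_1+I_2\ge(h^{p-1}-h'^{\,p-1})\int_{y_n<0}K(x-y)\,dy\ge c\,(h^{p-1}-h'^{\,p-1}).$$
On the other hand,
$$h^q-h'^{\,q}\le\frac q{p-1}h^{q-p+1}(h^{p-1}-h'^{\,p-1}).$$
So (\ref{gain}) holds when $h\le h_o$, for a suitable constant $h_o>0$.

Now let $h>h_o$. For small $m$ we have $h^q-h'^{\,q}\le Cm$. It is therefore enough to show that $(I_1+I_2)/m\to\infty$ as $\lambda\searrow\lambda_o$, uniformly in $x$.

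By uniform continuity, $u\ge h_o/2$ on a ball of fixed radius about $x$. Lemma \ref{mean} then gives $u\ge c$ on $B_1((x',2\lambda+2))$, that is, $u_\lambda\ge c$ on $B_1((x',-2))$. For $y$ in the latter ball,
$$|x-y^\lambda|^2-|x-y|^2=4\delta(\lambda-y_n)\ge4\delta ,$$
so $K(x-y)-K(x-y^\lambda)\ge c\delta$. Consequently
\be
I_1\ge c\,\delta .
\label{I1}
\ee

{\em Case (i).} Let $\nu=\max\{1,p-1\}$, so that $\nu<1+sp$. For bounded $t$ and bounded $\tau\geq0$ we have $G(t+\tau)-G(t)\ge c\tau^\nu$. Hence
$$I_2\ge c\,m^\nu\int_{\Sigma_\lambda}K(x-y^\lambda)\,dy\ge c\,m^\nu\delta^{-sp}.$$
With (\ref{I1}), this gives $I_1+I_2\ge c\,m^{\nu/(1+sp)}$, as required.

{\em Case (ii).} If $\delta\ge\sqrt m$, then (\ref{I1}) suffices. Otherwise the segment from $x$ to $x^\lambda$ lies within distance $o(1)$ of the plane $\{x_n=\lambda_o\}$. Here $\lambda_o>0$, since $h>h_o$. On that plane $\partial_nu\ge0$, because $u$ is nondecreasing for $x_n\le\lambda_o$. By (ii), $\partial_nu\ge-o(1)$ on the segment. Thus $m/2<h-h'\le o(1)\delta$, and (\ref{I1}) again suffices. \hfill$\Box$
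\medskip

{\bf Proof of Theorem \ref{mono}.} Let $\lambda_o=\sup\{\lambda\ge0\mid m=0\mbox{ on }[0,\lambda]\}$. If $\lambda_o<\infty$, then $m(\lambda_o)=0$, and there are $\lambda>\lambda_o$ arbitrarily close to $\lambda_o$ with $m(\lambda)>0$. For these $\lambda$, Theorems \ref{mp} and \ref{bdry} contradict each other. So $w_\lambda\ge0$ in $\Sigma_\lambda$ for every $\lambda$, and $u$ is monotone. \hfill$\Box$

\section{A Harnack Inequality for Monotone Solutions}

In this section $u$ is a positive monotone solution in a Lipschitz epigraph $\Omega$, and constants depend only on $n,s,p,q$.

\begin{lem}\label{energy}
If $B_{4r}(x^o)\subset\Omega$, then
$$\int_{B_r(x^o)}u^{q+1}\le Cr^{n-sp}\Big(\inf_{B_r(x^o)}u\Big)^p.$$
\end{lem}

{\bf Proof.} By scaling, take $x^o=0$ and $r=1$. Let $m=\inf_{B_1}u$, so that $\mathcal T(u;0,1)\le Cm$. Let $0\le\eta\le1$ be Lipschitz, with compact support in $B_2$. Put
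$$X(\eta)=\iint\Big(|u_{xy}|^{p-1}\,\underline u\,|\eta_{xy}|+\underline u^{\,p}|\eta_{xy}|^p\Big)K,\qquad\underline u=\min\{u(x),u(y)\}.$$

{\em Step 1. One-sided minimality.} Let $\theta=1-\eta/2$ and $w=\theta u$. For $t>0$ and $j\ge0$, define
$$u_j=u(\cdot-jte_n),\qquad w_j=\max\{w,u_j\},\qquad\varphi_j=w_j-w_{j+1}\ge0 .$$
Then $w_0=u$, and $w_j=w$ for large $j$. Both $w_j-w$ and $\varphi_j$ vanish outside $\{u_j\ge w\}\cap\operatorname{supp}\eta$. This is a compact subset of $\Omega+jte_n$, where $u_j$ solves the equation, so $\varphi_j$ is an admissible test function for $u_j$.

We have $w_j\ge u_j$ everywhere, with equality where $\varphi_j>0$. Together with convexity, this gives
$$\frac1p\Big(|(w_j)_{xy}|^p-|(w_{j+1})_{xy}|^p\Big)\le G((w_j)_{xy})(\varphi_j)_{xy}\le G((u_j)_{xy})(\varphi_j)_{xy}.$$
Integrate against $K/2$ and sum over $j$. The right side becomes $\sum_j\int w_j^q(w_j-w_{j+1})$. The integrand is a Riemann sum whose mesh tends to zero uniformly as $t\to0$. Hence
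$$\frac1{2p}\iint\big(|u_{xy}|^p-|w_{xy}|^p\big)K\le\frac1{q+1}\int(1-\theta^{q+1})u^{q+1}.$$
Subtracting this from the equation tested with $(1-\theta^p)u/p$, we obtain
\be
\int u^{q+1}\int_\theta^1(\tau^{p-1}-\tau^q)\,d\tau\,dx\le\frac1{2p}\iint\Big(|w_{xy}|^p-G(u_{xy})(\theta^pu)_{xy}\Big)K .
\label{stab}
\ee
The expression in parentheses on the right is symmetric in $x$ and $y$. For $u(x)\ge u(y)$ it equals
$$|\theta(x)u_{xy}+\underline u\,\theta_{xy}|^p-|\theta(x)u_{xy}|^p-G(u_{xy})\,\underline u\,(\theta^p)_{xy}.$$
So the right side of (\ref{stab}) is at most $CX(\eta)$. Since $q>p-1$,
\be
\int_{\{\eta=1\}}u^{q+1}\le CX(\eta).
\label{e1}
\ee
Testing the equation with $\eta u$, and expanding in the same way, gives
\be
\iint_{\{\eta=1\}\times\{\eta=1\}}|u_{xy}|^pK\le2\int\eta\,u^{q+1}+X(\eta).
\label{e2}
\ee

{\em Step 2. Absorbing the error.} Let $1\le r<R\le2$ and $\tau=(R-r)/3$, and write $[u]_R$ for the $W^{s,p}(B_R)$ seminorm. Suppose that $\eta$ vanishes outside $B_{R-\tau}$ and $|\nabla\eta|\le1/\tau$. Young's inequality on $B_R\times B_R$, and the bound $\mathcal T(u;0,1)\le Cm$ for the other pairs, give
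$$X(\eta)\le\epsilon[u]_R^p+C_\epsilon\tau^{-n-p}\Big(\int_{B_R}u^p+m^p\Big).$$
By the Sobolev inequality and interpolation between $L^{p-1}$ and $L^{p_s^*}$, there is $a>0$ such that
$$\int_{B_R}u^p\le\epsilon'[u]_R^p+C(\epsilon')^{-a}m^p\quad\mbox{ for }0<\epsilon'<1 .$$
Use (\ref{e2}) with a cutoff between $B_r$ and $B_{r+\tau}$, and (\ref{e1}) with a cutoff between $B_{r+\tau}$ and $B_{r+2\tau}$. Choose $\epsilon$ small, and then let $\epsilon'$ be a small multiple of $\tau^{n+p}$. The bounded function $Y(r)=[u]_r^p+\int_{B_r}u^{q+1}$ then satisfies
$$Y(r)\le\frac12Y(R)+C(R-r)^{-b}m^p$$
for some $b>0$. Iterating along the radii $2-\vartheta^j$, where $1/2<\vartheta^b<1$, yields $Y(1)\le Cm^p$. \hfill$\Box$
\medskip

{\bf Proof of Theorem \ref{harn}.} For $t\le\ell(x)/4$, Lemma \ref{energy} and H\"older's inequality give
$$t^{sp-n}\int_{B_t(x)}u^q\le Cu(x)^{p-1}\big(t^{sp}u(x)^{q-p+1}\big)^{\frac1{q+1}}\le Cu(x)^{p-1}\Big(\frac t{\ell(x)}\Big)^{\frac{sp}{q+1}}.$$
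Apply (R2) and Lemma \ref{mean} with $r=\epsilon_1\ell(x)$. If $\epsilon_1$ is small, the potential term is at most $u(x)/2$. Hence
\be
u(x)\le C_1\inf_{B_{\epsilon_1\ell(x)}(x)}u,\quad x\in\Omega,
\label{lower}
\ee
with $C_1\geq1$.

Suppose next that $u$ exceeds $2C_1u(x)$ somewhere in $B_{\epsilon_2\ell(x)}(x)$, where $\epsilon_2\le1/2$. Then this ball contains a point $y$ with $u(y)=2C_1u(x)$, and
$$\ell(y)\ge\min\{(2C_1)^{-1/\beta},1/2\}\,\ell(x).$$
For small $\epsilon_2$ we have $x\in B_{\epsilon_1\ell(y)}(y)$. Then (\ref{lower}) at $y$ gives $u(y)\le C_1u(x)$, a contradiction. This proves the two-sided bound.

The H\"older bound on a smaller ball now follows from (R1), Lemma \ref{mean}, and the inequality $\ell(x)^{sp}u(x)^q\le u(x)^{p-1}$. \hfill$\Box$

\section{Nonexistence of Monotone Solutions}

{\bf Proof of Theorem \ref{univ}.} Along every vertical line, $\dist(x,\partial\Omega)\to\infty$ as $x_n\to\infty$. So the universal bound and monotonicity force $u\equiv0$. To prove the bound, translate and rescale so that $0\in\Omega$ and $\dist(0,\partial\Omega)=16$. We must show that $u(0)\le C$. The constants $c,C$ below depend only on $n,s,p,q$ and the Lipschitz constant.

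We may assume $u(0)>1$. Then
\be
u\ge c_o>0\quad\mbox{in }B_1 .
\label{co}
\ee
Indeed, either $u\ge1$ in $B_1$, or $u=1$ at some point of $B_1$. In the second case, Theorem \ref{harn} gives $u\ge c$ on a ball of radius $\epsilon_o$ about that point, and Lemma \ref{mean} gives (\ref{co}).

Choose $T$, depending only on the Lipschitz constant, such that $B'=B_1(-Te_n)$ lies outside $\Omega$. The function $v=u(\cdot+Te_n)$ is a positive monotone solution in $\Omega-Te_n\supset\Omega$, and
\be
v\ge u\ \mbox{ in }\R^n,\qquad u=0\ \mbox{ and }\ v\ge c_o\ \mbox{ in }B'.
\label{gap}
\ee
Let $d(z)=(1-|z|^2)_+$ and $N=2+sp+\beta$. For $\rho\geq0$, define
$$M(\rho)=\max\big\{u(z)-v(z')\ \big|\ z\in\overline{B_1},\ |z'-z|\le\rho\,d(z)^N\big\}.$$
We claim that $M(\rho_o)\le0$ for a small constant $\rho_o>0$. By Lemma \ref{mean}, the claim gives
$$u(0)\le\inf_{B_{\rho_o}}v\le C\rho_o^{-\beta},$$
which is the desired bound.

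Suppose the claim is false. The function $M$ is continuous and $M(0)\le0$. So for every small $\mu>0$ there is $\rho\in(0,\rho_o]$ with $M(\rho)=\mu$. Write $\varrho(z)=\rho\,d(z)^N$. The number $\mu\le c_o/4$ will be chosen in Step 4, depending on $u$.
\medskip

{\em Step 1. A pair of contact points.} For large $k$, let $(x,y)$ maximize
$$u(z)-v(z')-k\big(|z-z'|-\varrho(z)\big)_+^\gamma\quad\mbox{ over }\overline{B_1}\times\overline{B_3},$$
and put $t=|x-y|-\varrho(x)$. We may assume $t\ge0$: if $t<0$, move $y$ downward until $t=0$, which does not increase $v(y)$.

As $k\to\infty$, we have $t\to0$, and every limit point $(x^o,y^o)$ of these pairs realizes $M(\rho)=\mu$. Since $u\le v$, it follows that $x^o\ne y^o$, and so $\varrho(x^o)>0$. We can therefore fix $k$ so that
$$\varrho(x)>0,\qquad0\le t\le\varrho(x),\qquad\mu\le u(x)-v(y)\le2\mu .$$
From now on, set
$$d=d(x),\quad R=|x-y|,\quad e=\frac{y-x}R,\quad h=v(y),\quad\ell=h^{-1/\beta},\quad\tilde\varrho=\varrho+t .$$
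Then $R\le2\rho_od^N$. Also $h\ge c_o/2$, so $\ell\le C$, and $\ell$ is comparable to the natural scale of $v$ at $y$ in Theorem \ref{harn}. By maximality,
\be
u(x)-u(z)\ge h-v(z')\quad\mbox{ if }z\in\overline{B_1}\mbox{ and }|z'-z|\le\tilde\varrho(z).
\label{contact}
\ee

Maximality also shows that the penalty term touches $u$ from above at $x$ and $v$ from below at $y$. If $t>0$, both test functions are smooth with nonzero gradient, because $|\nabla\varrho|<1$. If $t=0$, we can use $u(x)+C|z-x|^\gamma$ and $h-C|z'-y|^\gamma$, with $C$ depending on $k$. Lemma \ref{visc} gives
\be
\begin{aligned}
\limsup_{r\to0}\int_{|z-x|>r}G(u(x)-u(z))K(z-x)\,dz&\le u(x)^q,\\
\liminf_{r\to0}\int_{|\zeta-y|>r}F(\zeta)K(\zeta-y)\,d\zeta&\ge h^q,
\end{aligned}
\label{two}
\ee
where $F(\zeta)=G(h-v(\zeta))$.
\medskip

{\em Step 2. A map that replaces the reflection.} We construct a diffeomorphism $\Phi$ that sends $x$ to $y$, is conformal at $x$, and moves each $z$ by at most $\tilde\varrho(z)$.

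On $B_{d/8}(x)\subset B_1$ we have $|D^j\tilde\varrho|\le CR/d^j$ for $j=0,1,2$. Let $b=e+\nabla\varrho(x)$ and $\kappa=|b|$. Choose a rotation $O$ with $Ob=\kappa e$ and $|O-I|\le CR/d$. Define a linear map $A$ by
$$R\,A\xi=\kappa O\xi-\xi-(\nabla\varrho(x)\cdot\xi)\,e .$$
Then $|A|\le C/d$. Also $e\cdot A\xi=0$ for all $\xi$, since $\kappa O^{-1}e=b$.

Let $0\le\chi\le1$ be a standard cutoff, equal to $1$ on $B_{d/16}(x)$ and supported in $B_{d/8}(x)$. Set
$$\nu(z)=\frac{e+A(z-x)}{|e+A(z-x)|},\qquad\Phi(z)=z+\chi(z)\tilde\varrho(z)\nu(z).$$
Since $\nu(x)=e$ and $D\nu(x)=A$,
\be
\Phi(x)=y,\quad D\Phi(x)=\kappa O,\quad|D\Phi-I|\le\frac{CR}d,\quad|D^2\Phi|\le\frac{CR}{d^2}.
\label{Phi}
\ee
For small $\rho_o$ we have $|D\Phi-I|\le1/2$, so $\Phi$ is a diffeomorphism of $\R^n$. By (\ref{contact}) in $B_1$, and by (\ref{gap}) elsewhere,
$$W(z):=G(u(x)-u(z))-F(\Phi(z))\ge0\quad\mbox{ in }\R^n .$$
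We estimate
$$\mathcal I=\int_{\R^n}W(z)K(z-x)\,dz$$
from above and from below. It plays the part of $I_1$ in Section 3.
\medskip

{\em Step 3. The upper bound.} Let $\tilde K(z)=K(\Phi(z)-y)\det D\Phi(z)$. By (\ref{Phi}),
$$|\kappa^{sp}\tilde K(z)-K(z-x)|\le\frac{CR}d\min\Big\{1,\frac{|z-x|}d\Big\}K(z-x).$$
The sets $\Phi(B_r(x))$ and $B_{\kappa r}(y)$ differ only within a shell of thickness $O(r^2)$. Since $v\in C^s$ near $y$, the integral of $|F(\zeta)|K(\zeta-y)$ over this shell is $O(r^{1-s})$.

We may therefore substitute $\zeta=\Phi(z)$ in the second inequality of (\ref{two}), multiply by $\kappa^{sp}$, and subtract it from the first. The result is
\be
\mathcal I\le u(x)^q-\kappa^{sp}h^q+\frac{CR}d\int|F(\zeta)|\min\Big\{1,\frac{|\zeta-y|}d\Big\}K(\zeta-y)\,d\zeta .
\label{up0}
\ee

By Theorem \ref{harn} and Lemma \ref{mean}, for $r\le1$,
$$r^{-n}\int_{B_r(y)}|F|\le Ch^{p-1}\min\{1,r/\ell\}^{s(p-1)}.$$
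By Lemma \ref{mean}, the region $|\zeta-y|>1$ contributes at most $Ch^{p-1}$ to the integral in (\ref{up0}). Fix $\theta$ with $s<\theta<\min\{1,sp\}$, and use $\min\{1,r/d\}\le(r/d)^\theta$. Summing over $r=2^{-j}$, we bound that integral by
$$Ch^{p-1}\Big(1+\sum_{r}r^{-sp}\min\{1,r/\ell\}^{s(p-1)}(r/d)^\theta\Big)\le Ch^{p-1}\ell^{-sp}(\ell/d)^\theta .$$
Since $h^{p-1}\ell^{-sp}=h^q$ and $|\kappa^{sp}-1|\le CR/d$, we obtain
\be
\mathcal I\le\big(u(x)^q-h^q\big)+\frac{CR}d\,h^q\Big(1+(\ell/d)^\theta\Big).
\label{up1}
\ee

{\em Step 4. The gain from outside $\Omega$.} On $B'$ the map $\Phi$ is the identity, and (\ref{gap}) gives $W\ge G(h)-G(h-c_o)$. Since $h\geq c_o/2$,
\be
\mathcal I\ge c\,h^{p-2}.
\label{low1}
\ee
The numbers $h$ and $u(x)$ lie in the interval $[c_o/2,\max_{\overline{B_1}}u]$, which does not depend on $\mu$, and they differ by at most $2\mu$. Choose $\mu$ so small that $u(x)^q-h^q$ is at most half of the right side of (\ref{low1}). Then (\ref{up1}) becomes
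\be
\mathcal I\le\frac{CR}d\,h^q\Big(1+(\ell/d)^\theta\Big).
\label{up}
\ee

{\em Step 5. The gain at the natural scale.} We show that there are constants $c,\epsilon_3>0$ such that
\be
\mathcal I\ge c\,\frac R\ell\,h^q\quad\mbox{ if }\ell\le\epsilon_3d .
\label{low2}
\ee
Taking $z=x$ in (\ref{contact}) gives $v\ge h$ in $B_R(x)$. Hence $R\le C\ell$, by Lemma \ref{mean}.

Let $\Lambda$ be a large constant, and then take $\epsilon_3$ small compared with $1/\Lambda$. By Lemma \ref{mean}, the ball with center $y-\Lambda\ell e/8$ and radius $\Lambda\ell/16$ contains a point where $v\le C\Lambda^{-\beta}h<h/2$. On the segment joining that point to $y$, we find $y^1$ with
$$v(y^1)=\frac h2,\qquad|y-y^1|\le\frac{\Lambda\ell}4,\qquad\omega\cdot e\ge\frac12,\quad\mbox{where }\omega=\frac{y-y^1}{|y-y^1|}.$$
By Theorem \ref{harn}, there is a small $c_1>0$ such that $v\ge7h/8$ in $B_{c_1\ell}(y)$ and $v\le5h/8$ in $B_{c_1\ell}(y^1)$.

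Let $J=\lceil2|y-y^1|/R\rceil$ and $\tau=|y-y^1|/J$. Then $J\le C\ell/R$ and $\tau\le R/2$, and
$$F(\zeta-J\tau\omega)-F(\zeta)\ge c\,h^{p-1},\quad\zeta\in B_{c_1\ell}(y).$$
Write the left side as a sum of $J$ increments, and integrate over $B_{c_1\ell}(y)$. This gives
\be
\int_{B_{\Lambda\ell/2}(y)}\big(F(\zeta-\tau\omega)-F(\zeta)\big)_+\,d\zeta\ge\frac cJ\,\ell^nh^{p-1}\ge c\,R\,\ell^{n-1}h^{p-1}.
\label{tele}
\ee

Since $\Lambda\ell/d$ is small, on $B_{\Lambda\ell}(x)$ we have $\chi=1$, $\tilde\varrho\ge9R/10$ and $\omega\cdot\nu\ge2/5$. Thus $\tau\le2\tilde\varrho\,\omega\cdot\nu$ there, which says that
$$|\Phi(z)-\tau\omega-z|\le\tilde\varrho(z).$$
So (\ref{contact}) applies to $z'=\Phi(z)-\tau\omega$, and
$$W(z)\ge\big(F(\Phi(z)-\tau\omega)-F(\Phi(z))\big)_+,\quad z\in B_{\Lambda\ell}(x).$$
On this ball $K(z-x)\ge c\,\ell^{-n-sp}$, and its image under $\Phi$ contains $B_{\Lambda\ell/2}(y)$. Now (\ref{low2}) follows from (\ref{tele}).
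\medskip

{\em Step 6. The contradiction.} If $\ell\le\epsilon_3d$, then (\ref{up}) and (\ref{low2}) give $c/\ell\le C/d$. So $\ell\ge c\,d$ in every case. Hence
$$h^{q-p+2}=\ell^{-sp-\beta}\le Cd^{-sp-\beta}.$$
Finally, we combine (\ref{low1}) and (\ref{up}), using $R\le2\rho_od^N$, $\ell\le C$ and $d\le1$:
$$1\le C\rho_o\,d^{N-2}h^{q-p+2}\le C\rho_o\,d^{N-2-sp-\beta}=C\rho_o .$$
This is impossible for small $\rho_o$. The claim follows, and with it Theorems \ref{univ} and \ref{main}. \hfill$\Box$

\section{The Subcritical Range}

We use \cite[Theorem 1.1]{WX}: for $0<q<p_s^*-1$, the only nonnegative weak solution of $\plap U=U^q$ in $\R^n$ is zero. The argument follows \cite{GS} and \cite{PQS}.
\medskip

{\bf Proof of Theorem \ref{sub}.} Suppose that either statement fails. We will produce continuous functions $0\le U_k\le2$ with $U_k(0)=1$, vanishing outside domains $D_k$, such that
$$\plap U_k=U_k^q+o(1)\quad\mbox{uniformly in }D_k\cap B_{k/2}.$$
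Each $D_k$ will have exterior tangent balls of radius $2$, and a subsequence of the $D_k$ will converge locally to $\R^n$ or to a half space.

By (R1) and (R3), a subsequence of $U_k$ converges locally uniformly in $\R^n$, with $C^\alpha$ bounds on compact subsets of the limit domain. Since $\alpha>s$, we can pass to the limit in the weak formulation. The limit is a bounded nontrivial solution in $\R^n$ or in a half space. This contradicts \cite{WX} or Theorem \ref{main}.

For (b), take solutions $u_k$ with $M_k=\max u_k=u_k(x^k)\to\infty$, and set
$$U_k(x)=M_k^{-1}u_k(x^k+M_k^{-1/\beta}x).$$

For (a), let $u$ be a positive solution. For each $k$ there is $x^k\in\R^n_+$ such that, with $M_k=u(x^k)$, we have $u\le2M_k$ in the ball of radius $kM_k^{-1/\beta}$ about $x^k$. Otherwise, repeatedly doubling the value of $u$ would give a convergent sequence of points along which $u\to\infty$.

Let $V_k(x)=M_k^{-1}u(x^k+M_k^{-1/\beta}x)$ and $U_k=\min\{V_k,2\}$. These functions agree in $B_k$. In $B_{k/2}$, the truncation changes the right hand side by at most
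$$C\int_{|y|>k}\big(1+V_k^{p-1}(y)\big)K(y)\,dy\le Ck^{-sp}\big(1+\mathcal T(V_k;5ke_n,k)^{p-1}\big),$$
which tends to zero by Lemma \ref{mean}. \hfill$\Box$

\section{Appendix}

{\bf Proof of Lemma \ref{mean}.} Take $x=0$ and $r=1$. Let $\phi$ solve $\plap\phi=1$ in $B_{1/8}$ and vanish elsewhere. It is continuous on $\R^n$ and positive in $B_{1/8}$; see \cite{IMS}. For $|z|\le3$, set
$$N(z)=\int_{|y-z|>1/4}\frac{u^{p-1}(y)}{(1+|y|)^{n+sp}}\,dy,\qquad\psi=t\,\phi(\cdot-z)+u\mathbf 1_{\R^n\setminus B_{1/4}(z)} .$$
For $a,b\ge0$ we have $G(a-b)\le2a^{p-1}-(b/2)^{p-1}$. Hence
$$\plap\psi\le Ct^{p-1}-cN(z)\quad\mbox{in }B_{1/8}(z).$$
Choose $t\geq0$ so that the right side vanishes. The comparison principle gives $\psi\le u$, and so $u^{p-1}(z)\ge cN(z)$.

Now let $z\in B_1$. Applying this inequality at the points of $B_3\setminus B_2$, we find
$$N(z)\ge c\inf_{B_3\setminus B_2}u^{p-1}\ge c\int_{B_{1/4}(z)}u^{p-1}.$$
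Thus $u(z)\ge c\,\mathcal T(u;0,1)$, which is the first assertion.

Let $m=\inf_{B_1}u$. By comparison, $u\ge m^{q/(p-1)}\phi$. The first assertion then gives $m\ge c\,m^{q/(p-1)}$, so $m\le C$. \hfill$\Box$
\medskip

{\bf Proof of Lemma \ref{visc}.} After adding $|z-x|^\gamma$ to $\phi$, we may assume that $\phi-u\ge|z-x|^\gamma$ near $x$. For small $r$, let $\phi_r$ equal $\phi$ in $B_r(x)$ and $u$ elsewhere. For both types of test function, the following is proved in \cite[Section 3]{KKL}. The principal value $\plap\phi_r$ exists and is continuous near $x$, it agrees there with the weak operator, and the contribution of $B_r(x)$ to $\plap\phi_r(x)$ tends to zero with $r$. It is therefore enough to show that $\plap\phi_r(x)\le f(x)$.

Suppose not, and let $\psi=\phi_r-\mu\mathbf 1_{B_r(x)}$. For all small $\mu>0$, we have $\plap\psi>f$ in a fixed neighborhood of $x$. This neighborhood contains the support of $\varphi=(u-\psi)_+\not\equiv0$. Then
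$$0\le\mathcal E(u,\varphi)-\mathcal E(\psi,\varphi)=\int\big(f-\plap\psi\big)\varphi<0,$$
a contradiction. \hfill$\Box$

\end{document}
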